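# Identification and Efficient Estimation in Bivariate Threshold Crossing Models without Instruments or a Parametric Error Distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper asks what is needed to estimate the effect of a dummy endogenous variable on a binary outcome. Existing methods use an excluded instrument, a parametric model for the unobservables, or both. We show that both can be dropped when the covariates are continuous and the two linear indices are not proportional. For every smooth joint distribution with positive density, an explicit bounded set of covariate values identifies the coefficients. We derive the semiparametric efficiency bound and give a necessary and sufficient condition for nonsingular information. We then construct root-$n$ normal estimators that attain the bound, both for the coefficients and for average treatment effects over the identified region. Finally, the Gaussian copula model of Han and Lee (2019), without instruments, identifies treatment effects for all marginal distributions if and only if the indices are not proportional.

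## 1 Introduction

The aim of this paper is to determine whether bivariate threshold crossing models need the two assumptions that applied researchers find hardest to defend. Let $Y$ be a binary outcome, $D$ a binary treatment and $X\in\mathbb R^k$ a vector of exogenous covariates, with

$$
Y=\mathbf 1[X'\beta+\delta D\ge\varepsilon],\qquad D=\mathbf 1[X'\alpha\ge\nu]. \tag{1.1}
$$

The first assumption is an exclusion restriction: some covariate is known to enter only the equation for $D$. The second is a parametric form for the distribution of $(\varepsilon,\nu)$, or at least for its copula.

The role of these assumptions has been debated since Heckman (1978). Wilde (2000) argued that normality makes an instrument unnecessary, and Mourifié and Méango (2014) showed that his criterion is insufficient. Han and Vytlacil (2017) proved identification with an instrument and a one-parameter copula. Han and Lee (2019, hereafter HL19) developed estimation under those two assumptions and argued that dropping either leads to identification failure. With an instrument, Vytlacil and Yildiz (2007) dispense with the copula by matching covariate values, and Yildiz (2013) obtains root-$n$ estimators along these lines. Shaikh and Vytlacil (2011) give bounds when matching is not possible.

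We drop both assumptions and make four contributions.

First, we prove identification. If $\alpha$ and $\beta$ are not proportional, then for *every* smooth error distribution with positive density, a large enough bounded support identifies $(\alpha,\beta,\delta)$ (Theorem 2.1). The competing parameter values need not lie in a bounded set. If $\alpha$ and $\beta$ are proportional, no bounded support identifies $\delta$ (Theorem 2.4).

Second, we determine when identification is regular. The efficient information is nonsingular if and only if the conditional density of $\nu$ given $\varepsilon$ is not constant on an explicit overlap set (Theorem 4.1).

Third, we construct estimators of the coefficients and of average treatment effects (ATE) that attain the efficiency bound under primitive conditions (Theorems 4.2 and 4.3). To our knowledge, no efficient estimator has been published for this model even with an instrument. An exclusion restriction becomes a hypothesis that can be checked by a $t$-test.

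Fourth, we settle, for the Gaussian copula, a question that HL19 examine only numerically. Their non-identification claim is correct, for suitable marginals, when the indices are proportional (Theorem 2.4). Otherwise the ATE is identified for all marginals, however small the support (Theorem 2.3).

Several ingredients come from earlier work. The matching identity (2.2) is due to Vytlacil and Yildiz (2007). Chen, Khan and Tang (2022) and Khan, Maurel and Zhang (2019) extend their approach, with instruments. A covariate direction orthogonal to $\alpha$ acts like the special regressor of Lewbel (2000), but we avoid the large support and slow rates associated with that method (Khan and Tamer, 2010).

Nonlinearity of the first stage replaces an instrument in Dong (2010), Escanciano, Jacho-Chávez and Lewbel (2016), Gao and Wang (2023) and Pan et al. (2024). With several continuous covariates, the main condition of the last paper requires the gradient of the propensity score to change direction, which never happens in (1.1). Komarova and Matcham (2022) identify related threshold models using exclusive covariates. Dolgikh and Potanin (2026) avoid exclusion restrictions under joint normality by combining analytic continuation with limits, a device we also use in Theorems 2.2 and 2.3. Khan and Nekipelov (2018) report zero information for $\delta$ in a related triangular system. In the setting here, the information is positive outside the degenerate cases of Theorem 4.1.

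Section 2 treats identification, Section 3 defines the estimator, and Section 4 gives its asymptotic theory. Section 5 concludes. Proofs are in the appendix.

## 2 Identification and Failure of Identification

### 2.1 Assumptions and the Matching Identity

Let $H$ be the distribution function of $(\varepsilon,\nu)$, with partial derivatives $H_1,H_2$. Its marginals are $F,G$, with densities $f,g$.

**Assumption 1.** $X$ is independent of $(\varepsilon,\nu)$. It takes values in an open convex set $\mathcal X\subseteq\mathbb R^k$, on which it has a positive density $f_X$.

**Assumption 2.** $H,F,G$ are twice continuously differentiable, and $h=\partial_1\partial_2H$ is positive on $\mathbb R^2$.

**Assumption 3.** The first coordinates of $\alpha$ and $\beta$ equal one.

Intercepts are absorbed in the errors, as in HL19. Under Assumption 3, the indices are proportional exactly when $\alpha=\beta$. We identify $\theta=(\alpha,\beta,\delta)$ with its $2k-1$ free coordinates and write $\theta_0=(\alpha_0,\beta_0,\delta_0)$ for the true value.

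The conditional law of $(Y,D)$ is determined by the conditional mean of $W=(YD,\,Y(1-D),\,D)'$, which is

$$
m_{\theta,H}(x)=\big(H(x'\beta+\delta,x'\alpha),\ \ F(x'\beta)-H(x'\beta,x'\alpha),\ \ G(x'\alpha)\big)'. \tag{2.1}
$$

Write $m=(m_1,m_2,m_3)'$ for $m_{\theta_0,H}$. A structure $(\theta,\tilde H)$ satisfying Assumptions 2–3 is *equivalent* to the true one if $m_{\theta,\tilde H}=m$ on $\mathcal X$. A quantity is *identified* if it has the same value in all equivalent structures.

Define

$$
S_\theta=\{(x'\beta,x'\alpha):x\in\mathcal X\},\qquad O_\theta=S_\theta\cap\big(S_\theta+(\delta,0)\big),
$$

and let $J_\theta$ be the projection of the *overlap set* $O_\theta$ on its first coordinate. These sets are open and convex when $\alpha\ne\beta$. At $\theta_0$ we write $S_0,O_0,J_0$.

If $t'\alpha_0=0$, $t'\beta_0=\delta_0$ and $x,x-t\in\mathcal X$, then

$$
m_1(x-t)+m_2(x)=F(x'\beta_0). \tag{2.2}
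$$

Thus, once $\theta_0$ is identified, $F$ is identified on $J_0$. The same holds for

$$
ATE(x)=F(x'\beta_0+\delta_0)-F(x'\beta_0)
$$

whenever both arguments lie in $J_0$. The difficulty is to find $\theta_0$. Without an instrument, the double-index form of $m_1$ and $m_2$ does not reveal whether a multiple of $\alpha_0$ should be added to $\beta_0$.

Let $N_\theta$ be the linear space of functions on $\mathcal X$ that are almost everywhere of the form

$$
q(x)=\big(a_1(x'\beta+\delta,x'\alpha),\ \ a_2(x'\beta)-a_1(x'\beta,x'\alpha),\ \ a_3(x'\alpha)\big)' \tag{2.3}
$$

for measurable real functions $a_1,a_2,a_3$. We call $\theta$ *compatible* if $m\in N_\theta$. Every equivalent structure has a compatible $\theta$.

### 2.2 Identification without Exclusion Restrictions

Choose equally spaced points $v_1<v_2<v_3$ and a number $\eta$ such that

$$
0<2\eta<\kappa\equiv|G(v_1)-2G(v_2)+G(v_3)|.
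$$

This is possible for every $G$, since a continuous function whose second differences all vanish is affine.

At index values $(x'\beta_0,x'\alpha_0)=(u,v_j)$, the probability of $Y=1$ is $H(u+\delta_0,v_j)+F(u)-H(u,v_j)$. Let $\underline u_j$ and $\bar u_j$ be the values of $u$ at which it equals $\eta$ and $1-\eta$.

**Theorem 2.1.** *Let Assumptions 1–3 hold with $\alpha_0\ne\beta_0$. Suppose that, for some $\bar d\ge|\delta_0|(\kappa+2\eta)/(\kappa-2\eta)$,*

$$
[\underline u_j-\bar d,\ \bar u_j+\bar d]\times\{v_j\}\subset S_0,\qquad j=1,2,3. \tag{2.4}
$$

*Then $\theta_0$ is identified. In particular, for every such $(\theta_0,H)$ there is a finite $R$ such that $\theta_0$ is identified whenever $\mathcal X\supset\{x:\|x\|\le R\}$.*

The curvature $\kappa$ of the propensity score has to exceed the tail mass $2\eta$ that the covariates need not reach. No probability has to approach zero or one. For standard normal $\nu$, the points $(-1,1,3)$ give $\kappa\approx0.525$, so one may take $\eta=0.15$ and $\bar d=3.7|\delta_0|$.

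For analytic densities, any overlap suffices, provided that overlap is also required of the competing parameter values. The competing error distributions need not be analytic.

**Theorem 2.2.** *Let Assumptions 1–3 hold with $\alpha_0\ne\beta_0$ and $h$ real analytic. If $\theta$ is compatible and $O_\theta\neq\emptyset$, then $\theta=\theta_0$.*

A copula can remove the need for overlap. Let $\Phi_2(\cdot,\cdot;\rho)$ be the standard bivariate normal distribution function. The *Gaussian copula model* consists of the structures satisfying Assumptions 2–3 with

$$
H(z,v)=\Phi_2\big(\Phi^{-1}(F(z)),\Phi^{-1}(G(v));\rho\big),\qquad |\rho|<1,
$$

where $F,G,\rho$ are unknown.

**Theorem 2.3.** *Let Assumption 1 hold with $\alpha_0\ne\beta_0$. Within the Gaussian copula model, $(\alpha_0,\beta_0,\rho)$ is identified, and so is $ATE(x)$ for every $x\in\mathcal X$. If $x'\beta_0+\delta_0=\tilde x'\beta_0$ for some $x,\tilde x\in\mathcal X$, then $\delta_0$ is also identified.*

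### 2.3 The Failures of Identification

Non-proportionality cannot be dropped, and without a copula neither can overlap.

**Theorem 2.4.** *(i) Let Assumptions 1–3 hold with $\mathcal X$ bounded. Suppose that $\alpha_0=\beta_0$, or that $S_0$ and $S_0+(\delta_0,0)$ have disjoint closures. Then every $\delta$ near $\delta_0$ belongs to an equivalent structure.*

*(ii) Let $\alpha_0=\beta_0$ and $-1<\rho<\tilde\rho<1$. The Gaussian copula model contains two structures with smooth marginals that are equivalent on all of $\mathbb R^k$. One has $\delta=0$ and correlation $\rho$, and the other has $\delta=-1$ and correlation $\tilde\rho$.*

Part (ii) is an exact counterexample of the kind suggested by Figure 1 of HL19. Its two structures have zero and strictly negative ATE, respectively.

## 3 Minimum Distance Estimation

**Assumption 4.** The observations $(Y_i,D_i,X_i)$, $i\le n$, are i.i.d. The set $\mathcal X$ is bounded and known, and $f_X$ is Lipschitz and bounded away from zero on it. The functions $H,F,G$ are $p$ times continuously differentiable, for an integer $p\ge2$ with $p>k/2$.

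If the support is larger or unknown, one can restrict the sample to a bounded convex region inside it. Efficiency then refers to the retained observations.

**Assumption 5.** The parameter space $\Theta$ is compact, contains $\theta_0$ in its interior, and has $\alpha\ne\beta$ at every point. Its only compatible point is $\theta_0$.

Proposition 4.1 gives primitive conditions for the last requirement.

We remove $H$ by integrating against test functions, using exponential weights as in Bierens (1990). Fix $\omega\in C^\infty(\mathbb R^k)$ that is positive on $\mathcal X$ and zero elsewhere. Put $\varphi_\xi(x)=\omega(x)e^{\xi'x}$ for $\xi\in(-1,1)^k$. For $\zeta\in\mathcal X-\mathcal X$, let $t=t_\theta(\zeta)$ be the Euclidean projection of $\zeta$ onto $\{t:t'\alpha=0,\ t'\beta=\delta\}$. Let $\Pi_\alpha,\Pi_\beta,\Pi_{\alpha\beta}$ project onto the orthogonal complements of the indicated vectors.

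For $q\in L^2(\mathcal X)^3$, define

$$
A_\theta q(\xi,\zeta)=
\begin{pmatrix}
\Pi_{\alpha\beta}\int q_1\nabla\varphi_\xi\,dx\\
\Pi_{\alpha\beta}\int q_2\nabla\varphi_\xi\,dx\\
\Pi_{\alpha}\int q_3\nabla\varphi_\xi\,dx\\
\Pi_\beta\int\{q_1(x-t)+q_2(x)\}\,\nabla\{\omega(x-t)\varphi_\xi(x)\}\,dx
\end{pmatrix}. \tag{3.1}
$$

This is an element of the Hilbert space $\mathbb H$ of square integrable functions of $(\xi,\zeta)$. Lemma B.1 shows that $A_\theta q=0$ exactly when $q\in N_\theta$.

After a change of variables, $A_\theta q=\int\Psi_\theta(x)q(x)\,dx$. The known kernel $\Psi_\theta(x):\mathbb R^3\to\mathbb H$ is smooth in $(x,\theta)$ and vanishes for $x\notin\mathcal X$. Hence $\theta\mapsto A_\theta$ is smooth in operator norm. An asterisk will denote an adjoint.

The estimator has three steps.

1. **Regression.** Partition $\mathbb R^k$ into cubes of side $b=n^{-\gamma}$, where $1/(2p)<\gamma<1/k$. On each cube contained in $\mathcal X$, let $\hat m$ be the least squares fit of $W$ on polynomials of degree below $p$ (see Cattaneo and Farrell, 2013). Let $\hat V$ be the sample covariance matrix of $W$ in the cube, divided by the histogram estimate of $f_X$. Set both to zero elsewhere and wherever they are undefined.

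2. **Pilot estimate.** Let $\tilde\theta$ minimize $\|A_\theta\hat m\|$ over $\Theta$.

3. **Efficient update.** Let $\hat\Gamma=\partial_\theta A_\theta\hat m|_{\tilde\theta}$, and let $\hat A^*y$ be the function $x\mapsto\hat V(x)\Psi_{\tilde\theta}(x)^*y$. Set

$$
\hat\Omega=\Big(A_{\tilde\theta}\hat A^*+\frac{I}{\log n}\Big)^{-1},\qquad
\hat{\mathcal I}=\hat\Gamma^*\hat\Omega\hat\Gamma,\qquad
\hat\theta=\tilde\theta-\hat{\mathcal I}^{-1}\hat\Gamma^*\hat\Omega A_{\tilde\theta}\hat m .
$$

The regularized weight follows the approach of Carrasco and Florens (2000) to a continuum of moments.

## 4 Asymptotic Theory for the Minimum Distance Estimator

### 4.1 The Efficiency Bound

Let $\Sigma(x)=\operatorname{Var}(W\mid X=x)$. Equip $L^2(\mathcal X)^3$ with the Fisher inner product

$$
\langle q,\tilde q\rangle=E[q(X)'\Sigma(X)^{-1}\tilde q(X)].
$$

Under Assumption 4, its norm is equivalent to the usual one. Let $N$ be the set of square integrable elements of $N_{\theta_0}$, and let $P$ be the projection onto $N^\perp$. Put $\dot m=\partial_\theta m_{\theta,H}|_{\theta_0}$, and let $\mathcal I$ be the Gram matrix of the columns of $P\dot m$.

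**Theorem 4.1.** *Let Assumptions 1–4 hold with $\alpha_0\ne\beta_0$. The efficient information for $\theta$, with $H$ and $f_X$ unknown, is $\mathcal I$. It is nonsingular if and only if $O_0$ is nonempty and $h(z,v)/f(z)$ is not constant on $O_0$.*

Given overlap, the only singular case is that in which $\nu$ behaves on $O_0$ like a uniform variable independent of $\varepsilon$.

**Proposition 4.1.** *Let Assumptions 1–4 and the first sentence of Assumption 5 hold. Then Assumption 5 holds, and $\mathcal I$ is nonsingular, in each of the following cases:*

*(a) the condition of Theorem 2.1 holds with a $\bar d$ that is also at least $\|\beta_0-\alpha_0\|\max_\Theta\{|\delta|/\|\beta-\alpha\|\}$;*

*(b) $h$ is real analytic and $O_\theta\ne\emptyset$ for every $\theta\in\Theta$.*

Case (a) covers every smooth error distribution with positive density, once the bounded support is large enough. Case (b) covers the bivariate normal and Student distributions and their finite mixtures.

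### 4.2 Asymptotic Normality and Efficiency

**Theorem 4.2.** *Let Assumptions 1–5 hold and let $\mathcal I$ be nonsingular. Then $\hat\theta$ is regular and semiparametrically efficient, with*

$$
\sqrt n(\hat\theta-\theta_0)\xrightarrow{d}\mathcal N(0,\mathcal I^{-1}),\qquad \hat{\mathcal I}\xrightarrow{p}\mathcal I .
$$

The usual $t$-statistic for a free coordinate of $\beta$ therefore tests the exclusion of that covariate, even if it is the only candidate instrument.

The proof is unchanged if some coordinates of $\theta$ are held at known values, with $\mathcal I$ replaced by the corresponding submatrix. Thus the same construction is efficient in the model with an instrument.

### 4.3 Average Treatment Effects

When $\delta_0\neq0$, $ATE(x)$ involves point values of $F$, which are not continuous in the Fisher norm. We therefore consider

$$
\tau(\theta,H)=\int w(x)\{F(x'\beta+\delta)-F(x'\beta)\}\,dx .
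$$

Here $w\in C_c^\infty(\mathbb R^k)$ is a given density describing a target population. We require $x'\beta_0\in J_0$ and $x'\beta_0+\delta_0\in J_0$ on its support.

Let $w_\theta$ be the density of $x'\beta+\delta$ minus that of $x'\beta$, both under $w$. Let $r_\theta$ be the density of $x'\beta$ under the measure $\omega(x)\omega(x-t)\,dx\,d\zeta$, where $t=t_\theta(\zeta)$. For $\theta$ near $\theta_0$, define

$$
L_\theta q=\iint\frac{w_\theta(x'\beta)}{r_\theta(x'\beta)}\,\omega(x)\omega(x-t)\{q_1(x-t)+q_2(x)\}\,dx\,d\zeta ,
$$

with $0/0=0$. The estimator is

$$
\hat\tau=L_{\hat\theta}\big(\hat m-\hat A^*\hat\Omega A_{\hat\theta}\hat m\big).
$$

Define $\ell$ by $L_{\theta_0}q=\langle\ell,q\rangle$ for all $q$, and put $s=\partial_\theta\tau(\theta_0,H)-\langle\ell-P\ell,\dot m\rangle$.

**Theorem 4.3.** *Under the conditions of Theorem 4.2, $\hat\tau$ is regular and semiparametrically efficient, with*

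$$
\sqrt n\{\hat\tau-\tau(\theta_0,H)\}\xrightarrow{d}\mathcal N\big(0,\ \|\ell-P\ell\|^2+s'\mathcal I^{-1}s\big).
$$

## 5 Conclusions

In model (1.1), two non-proportional indices and enough bounded covariate variation can replace both the instrument and the parametric error distribution. The coefficients, and average effects over the identified region, can then be estimated efficiently at the root-$n$ rate.

The identifying power comes from linearity of the indices and independence of the errors from the covariates. Our estimator uses continuous covariates and smoothness that grows with their number. The limit theory is pointwise, and we have not studied finite-sample performance. Theorem 2.4 suggests caution when the indices are nearly proportional or the overlap is thin.

# Appendix

## A Proofs of Results in Section 2

Write $u=x'\beta_0$ and $v=x'\alpha_0$. The functions $H_1$ and $f-H_1$ are nonnegative and strictly monotone in their second argument, so both are positive. Put

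$$
Q_d(u,v)=H(u+\delta_0-d,v)+F(u)-H(u,v),\qquad O(d)=S_0\cap\big(S_0+(d,0)\big).
$$

Then $Q_d(\cdot,v)$ is the distribution function of $\varepsilon-(\delta_0-d)\mathbf 1[\nu\le v]$, and it has a positive derivative.

### A.1 Two Lemmas

**Lemma A.1.** *Suppose $\alpha_0\ne\beta_0$ and $\theta$ is compatible. Then $\alpha=\alpha_0$ and $\beta=\lambda\beta_0+(1-\lambda)\alpha_0$ for some $\lambda\ne0$. With $c=(1-\lambda)/\lambda$ and $d=\delta/\lambda$:*

*(a) $Q_d$ is a function of $u+cv$ on $O(d)$;*

*(b) $O(d)$ is nonempty if and only if $O_\theta$ is, and in that case $d=\delta_0$ implies $\theta=\theta_0$.*

*Proof.* If a $C^1$ function is almost everywhere a function of some linear indices, its gradient lies in the span of their coefficient vectors. Since $\nabla m_3=g(v)\alpha_0$, this gives $\alpha=\alpha_0$. Since $\nabla m_1=H_1\beta_0+H_2\alpha_0$ and $H_1>0$, it also gives $\beta_0\in\operatorname{span}(\alpha_0,\beta)$. The form of $\beta$ follows from Assumption 3.

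Now $x'\beta=\lambda(u+cv)$, and the map $(u,v)\mapsto(\lambda(u+cv),v)$ carries $O(d)$ onto $O_\theta$. Add the first component of (2.3) at $(u-d,v)$ to the second at $(u,v)$. This gives $Q_d=a_2(\lambda(u+cv))$ almost everywhere on $O(d)$. Continuity of $Q_d$ and convexity of $O(d)$ yield (a). If $d=\delta_0$, then $Q_d=F(u)$, so $c=0$ and $\lambda=1$. ∎

**Lemma A.2.** *For $\Delta\in\mathbb R$, let $\mu_j$ be the integral over $[\eta,1-\eta]$ of the quantile function of $Z_j=\varepsilon-\Delta\mathbf 1[\nu\le v_j]$. Then*

$$
|\Delta|(\kappa-2\eta)\le|\mu_1-2\mu_2+\mu_3|\le|\Delta|(\kappa+2\eta).
$$

*Proof.* The difference $Z_j-Z_{j+1}=\Delta\mathbf 1[v_j<\nu\le v_{j+1}]$ lies between $0$ and $\Delta$. Hence so does the difference of the two quantile functions. Its integral over $(0,1)$ is the signed area between the two distribution functions. By Tonelli's theorem, this area is $E[Z_j-Z_{j+1}]$, without any moment condition on $\varepsilon$.

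Removing the two tails therefore gives

$$
\mu_j-\mu_{j+1}=\Delta\{G(v_{j+1})-G(v_j)-e_j\},\qquad 0\le e_j\le2\eta .
$$

Subtract the identities for $j=1$ and $j=2$. ∎

### A.2 Proof of Theorem 2.1

*Step 1: a compatible $\theta$ with $|d|\le\bar d$ equals $\theta_0$.* Let $z_j^d(y)$ be the $y$-quantile of $Q_d(\cdot,v_j)$. It lies between $z_j^0(y)$ and $z_j^0(y)+d$. By (2.4),

$$
(z_j^d(y),v_j)\in O(d)\qquad\text{for }y\in[\eta,1-\eta]\text{ and }|d|\le\bar d. \tag{A.1}
$$

On the convex set $O(d)$, $Q_d$ is a function of $u+cv$. That function is strictly increasing because $\partial_uQ_d>0$. Hence $z_j^d(y)+cv_j$ does not depend on $j$.

Since the $v_j$ are equally spaced, $z_1^d-2z_2^d+z_3^d=0$ on $[\eta,1-\eta]$. Lemma A.2 with $\Delta=\delta_0-d$ gives $d=\delta_0$, and Lemma A.1 gives $\theta=\theta_0$.

*Step 2: every equivalent structure has $|d|\le\bar d$.* Let $(\tilde\varepsilon,\tilde\nu)$ be its errors. Equivalence gives $\Pr(\tilde\nu\le v_j)=G(v_j)$. On the segments in (2.4), it also gives

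$$
Q_0(u,v_j)=\Pr\big\{\tilde\varepsilon-\delta\mathbf 1[\tilde\nu\le v_j]\le\lambda(u+cv_j)\big\}.
$$

The left side is strictly increasing in $u$, so $\lambda>0$. Consequently the $y$-quantile of $\tilde\varepsilon/\lambda-d\mathbf 1[\tilde\nu\le v_j]$ is $z_j^0(y)+cv_j$ for $y\in[\eta,1-\eta]$.

The term $cv_j$ drops out of second differences. Applying Lemma A.2 to each structure yields $|d|(\kappa-2\eta)\le|\delta_0|(\kappa+2\eta)$, as required.

The last assertion holds because $x\mapsto(x'\beta_0,x'\alpha_0)$ maps onto $\mathbb R^2$. ∎

### A.3 Proof of Theorem 2.2

Put $\Delta=\delta_0-d$. By Lemma A.1, the function

$$
\partial_u\partial_vQ_d=h(u+\Delta,v)-h(u,v)
$$

depends only on $u+cv$ on a nonempty open set. By analyticity, $\partial_v-c\partial_u$ annihilates it on all of $\mathbb R^2$. Since it is integrable and constant along a family of parallel lines, it is zero.

A probability density cannot be periodic in $u$, so $\Delta=0$. Lemma A.1(b) completes the proof. ∎

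### A.4 Proof of Theorem 2.3

For correlations $\rho,\tilde\rho$, define $T=T(t,s)$ on $\mathbb R^2$ by

$$
\Phi_2(T,s;\tilde\rho)=\Phi_2(t,s;\rho). \tag{A.2}
$$

Both sides increase from $0$ to $\Phi(s)$ in their first argument. Thus $T$ is real analytic, $T_t>0$, and $T\to\infty$ as $t\to\infty$. Also,

$$
|\Phi(T)-\Phi(t)|\le1-\Phi(s). \tag{A.3}
$$

Put $\sigma=\sqrt{1-\rho^2}$ and $\tilde\sigma=\sqrt{1-\tilde\rho^2}$, and let $\phi$ be the standard normal density. Implicit differentiation gives $T_s/T_t=R(t,s)\phi(s)/\phi(t)$, where

$$
R(t,s)=\frac{\Phi((t-\rho s)/\sigma)-\Phi((T-\tilde\rho s)/\tilde\sigma)}{\Phi((s-\rho t)/\sigma)} .
$$

If $\tilde\rho\ne\rho$, then $R$ and $T_s$ have the strict sign of $\tilde\rho-\rho$. Indeed, (A.2) says that

$$
\int_{-\infty}^s\big\{\Phi((t-\rho y)/\sigma)-\Phi((T-\tilde\rho y)/\tilde\sigma)\big\}\phi(y)\,dy=0 .
$$

The difference between the two arguments is affine in $y$, and its slope has the sign of $\tilde\rho-\rho$. It must vanish at some $y<s$, which determines its sign at $y=s$.

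Now take an equivalent structure with correlation $\tilde\rho$. Put $t(u)=\Phi^{-1}(F(u+\delta_0))$ and $s(v)=\Phi^{-1}(G(v))$. By Lemma A.1 and equality of $m_1$ and $m_3$, the function $T(t(u),s(v))$ depends only on $u+cv$ on $S_0$. Hence

$$
T_s\,\frac{ds}{dv}=c\,T_t\,\frac{dt}{du}.
$$

Thus, on an open rectangle, $R$ is a function of $t$ times a function of $s$. The identity $R(t,s)R(\bar t,\bar s)=R(t,\bar s)R(\bar t,s)$ extends analytically to $\mathbb R^4$.

Suppose $\tilde\rho\ne\rho$. Then $r(t)=R(t,s)/R(0,s)$ is finite and does not depend on $s$. Both structures have $\alpha\ne\beta$, so we may exchange them and assume $|\rho|\le|\tilde\rho|$. Negating $t,T,\rho,\tilde\rho$ preserves (A.2) and the product form. We may therefore assume $\tilde\rho>0$ and $\rho<\tilde\rho$.

Fix $t$ and let $s\to\infty$. Then $T\to t$ by (A.3), and the denominator of $R$ tends to one. There are two cases.

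- If $\rho>0$, then $R(t,s)\sim\Phi((t-\rho s)/\sigma)$, because $\tilde\rho/\tilde\sigma>\rho/\sigma$. Hence $R(1,s)/R(0,s)\to\infty$, a contradiction.
- If $\rho\le0$, then $R(t,s)$ tends to $1$ (for $\rho<0$) or to $\Phi(t)$ (for $\rho=0$). Hence $r(t)\ge1$ for $t\ge0$. But $R(t,0)\to0$ as $t\to\infty$, since its numerator tends to zero and its denominator is at least $1/2$. This is again a contradiction.

Therefore $\tilde\rho=\rho$, so $T=t$, $c=0$ and $\beta=\beta_0$.

Given $\rho$ and $G(v)$, the probabilities $m_1$ and $m_2$ are strictly increasing in $F(u+\delta_0)$ and $F(u)$, respectively. They thus determine both values, and hence $ATE(x)$. Finally, if $x'\beta_0+\delta_0=\tilde x'\beta_0$, the competing marginal satisfies $\tilde F(x'\beta_0+\delta)=\tilde F(\tilde x'\beta_0)$. This forces $\delta=\delta_0$. ∎

### A.5 Proof of Theorem 2.4

*(i)* Choose $R$ larger than $|x'\alpha|$, $|x'\beta|$ and $|x'\beta+\delta|$ for all $x\in\mathcal X$ and all $\theta$ near $\theta_0$. Let $\chi$ be smooth, zero on $(-\infty,R]$, and one on $[R+1,\infty)$. For compactly supported $C^2$ functions $a_1,a_2,a_3$, put

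$$
\dot H(z,v)=a_1(z,v)+a_2(z)\chi(v)+\chi(z)a_3(v). \tag{A.4}
$$

The function $\partial_1\partial_2\dot H$ has compact support and integral zero. If the $a_j$ are small in $C^2$ and supported in a fixed compact set, then $H+\dot H$ satisfies Assumption 2. Its marginals are $F+a_2$ and $G+a_3$. Moreover, $m_{\theta,H+\dot H}=m_{\theta,H}+q$, with $q$ given by (2.3).

If $\alpha_0=\beta_0$, let $\chi_0$ be a smooth cutoff equal to one on $[-R,R]$, and take

$$
a_2(z)=\chi_0(z)\{H(z+\delta_0,z)-H(z+\delta,z)\},\qquad a_1(z,v)=\chi_0(z)a_2(v),\qquad a_3=0 .
$$

In the other case, let $\chi_1$ be a smooth cutoff that is zero on $S_0$ and one near the closure of $S_0+(\delta_0,0)$. Take

$$
a_1(z,v)=\chi_1(z,v)\{H(z+\delta_0-\delta,v)-H(z,v)\},\qquad a_2=a_3=0 .
$$

In both cases the $a_j$ tend to zero in $C^2$ as $\delta\to\delta_0$. Substitution shows that $(\alpha_0,\beta_0,\delta,H+\dot H)$ reproduces $m$.

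*(ii)* Define $T_1(t)$ and $T_0(t)$ by

$$
\Phi_2(T_1,t;\tilde\rho)=\Phi_2(t,t;\rho),\qquad \Phi_2(T_0,-t;-\tilde\rho)=\Phi_2(t,-t;-\rho).
$$

The signs of $T_t$ and $T_s$ found in Section A.4 show that both functions have positive derivative. Since $\Phi_2$ increases in its correlation, $T_1(t)<t<T_0(t)$. Together with (A.3), this shows that both are diffeomorphisms of $\mathbb R$.

Hence $\pi=T_0^{-1}\circ T_1$ is an increasing diffeomorphism with $\pi(t)<t$. Its iterates satisfy $\pi^j(t)\to\mp\infty$ as $j\to\pm\infty$.

We solve Abel's equation for $\pi$ by a standard construction. Let $\chi$ be smooth and nondecreasing, zero near $-\infty$ and one near $+\infty$, with positive derivative on $[\pi(0),0]$. Put

$$
\psi(t)=\sum_{j\in\mathbb Z}\big\{\chi(\pi^j(t))-\mathbf 1[j<0]\big\}.
$$

The sum is locally finite, and $\psi\circ\pi=\psi-1$. Its derivative is positive because every orbit meets $[\pi(0),0]$. So $\psi$ is a diffeomorphism of $\mathbb R$.

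Set $F=G=\tilde G=\Phi\circ\psi^{-1}$ and $\tilde F=\Phi\circ T_0\circ\psi^{-1}$. Then $\tilde F(u-1)=\Phi(T_1(\psi^{-1}(u)))$. The equations defining $T_1$ and $T_0$ now say that the two structures have the same $m_1$ and $m_2$ at every $u$. They also share $m_3$. ∎

## B Proofs of Results in Section 4

### B.1 The Kernel of $A_\theta$

**Lemma B.1.** *Let $\alpha\ne\beta$ and $q\in L^2(\mathcal X)^3$. The following are equivalent:*

*(a) $q\in N_\theta$;*

*(b) $A_\theta q=0$;*

*(c) almost everywhere, $q_3$ is a function of $x'\alpha$, $q_j=\bar q_j(x'\beta,x'\alpha)$ for $j=1,2$, and $\bar q_1(z-\delta,v)+\bar q_2(z,v)$ depends only on $z$ on $O_\theta$.*

*In particular, $N$ is closed.*

*Proof.* (a)⇒(b). We have $q_1(x-t)+q_2(x)=a_2(x'\beta)$ almost everywhere on $\mathcal X\cap(\mathcal X+t)$. Thus, in each row of (3.1), the factor involving $q$ is constant in the directions retained by the projection. Integrate first along chords in such a direction. The result is zero because the test function vanishes at both ends.

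(b)⇒(c). By continuity, (3.1) vanishes at every $(\xi,\zeta)$. For $e\perp\alpha,\beta$, the first row says that the Laplace transform of the compactly supported distribution $\omega\,\partial_eq_1$ vanishes on $(-1,1)^k$. The transform is entire, so $\partial_eq_1=0$ on $\mathcal X$. Convexity of $\mathcal X$ gives the stated form of $q_1$. The same argument applies to $q_2$ and $q_3$.

Applied to the last row, it shows that $q_1(x-t)+q_2(x)$ depends only on $x'\beta$ on $\mathcal X\cap(\mathcal X+t)$. The images of these open sets under $x\mapsto(x'\beta,x'\alpha)$ cover $O_\theta$. To see this, let $x,\tilde x\in\mathcal X$ have indices $(z,v)$ and $(z-\delta,v)$, and note that $t_\theta(x-\tilde x)=x-\tilde x$.

The sum in (c) therefore has zero distributional derivative in $v$ on the convex set $O_\theta$. This proves (c).

(c)⇒(a). Let $a_2(z)$ be that sum on $J_\theta$ and zero elsewhere. Set $a_1(z,v)=\bar q_1(z-\delta,v)$ on $S_\theta+(\delta,0)$, and $a_1=a_2-\bar q_2$ on the rest of $S_\theta$. ∎

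### B.2 Proof of Theorem 4.1

*The tangent space.* Given $X$, the vector $W$ is an invertible affine coding of a multinomial variable with four cells. The cell probabilities are bounded away from zero. A perturbation $q$ of its conditional mean has score

$$
\mathcal Sq=q(X)'\Sigma(X)^{-1}\{W-m(X)\},\qquad E[(\mathcal Sq)^2]=\|q\|^2 .
$$

Scores for $f_X$ are orthogonal to these and can be ignored. With $\theta$ fixed at $\theta_0$, the conditional mean stays in the closed linear space $N$. Thus every score for $H$ lies in $\mathcal SN$.

Conversely, perturbing $H$ by small multiples of (A.4) produces $\mathcal Sq$ for every $q$ of the form (2.3) with $a_j\in C_c^\infty$. These functions are dense in $N$, by the following two steps.

1. Given $q\in N$, multiply $a_1(z,v)$ and $a_2(z)$ by $\mathbf 1[|a_2(z)|\le M]$. The resulting functions converge to $q$ as $M\to\infty$, by dominated convergence. We may therefore assume that $a_2$ is bounded.
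2. Then $a_1$ is square integrable under the sum of the laws of $(X'\beta_0,X'\alpha_0)$ and $(X'\beta_0+\delta_0,X'\alpha_0)$. Approximate it by $C_c^\infty$ functions in $L^2$ of that measure. Approximate $a_2$ and $a_3$ likewise under the laws of their indices.

So the nuisance tangent space is $\mathcal SN$, the efficient score is $\mathcal SP\dot m$, and the efficient information is $\mathcal I$.

*Nonsingularity.* The matrix $\mathcal I$ is singular exactly when $q=\dot m\dot\theta$ belongs to $N$ for some nonzero $\dot\theta=(\dot\alpha,\dot\beta,\dot\delta)$. Here $\dot\alpha$ and $\dot\beta$ have first coordinate zero. We apply Lemma B.1(c).

First, $q_3=g(v)x'\dot\alpha$ depends only on $v$ exactly when $\dot\alpha=0$. In that case

$$
q_1=H_1(u+\delta_0,v)(x'\dot\beta+\dot\delta),\qquad q_2=\{f(u)-H_1(u,v)\}\,x'\dot\beta .
$$

These depend only on $(u,v)$ exactly when $\dot\beta=c(\alpha_0-\beta_0)$ for some $c$. The sum in Lemma B.1(c) is then

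$$
(c\delta_0+\dot\delta)H_1(z,v)+cf(z)(v-z).
$$

It does not depend on $v$ exactly when

$$
(c\delta_0+\dot\delta)\,h(z,v)+c\,f(z)=0\qquad\text{on }O_0 .
$$

A solution $(c,\dot\delta)\ne0$ exists if and only if $O_0$ is empty or $h/f$ is constant on it. ∎

### B.3 Proof of Proposition 4.1

(a) A compatible $\theta\in\Theta$ has $|\lambda|=\|\beta-\alpha\|/\|\beta_0-\alpha_0\|$, and hence $|d|\le\bar d$. Step 1 of Section A.2 gives $\theta=\theta_0$.

By (A.1) with $d=\delta_0$ and convexity, $O_0$ contains $[F^{-1}(\eta),F^{-1}(1-\eta)]\times[v_1,v_3]$. If $h/f$ were constant there, the parts of this rectangle below and above $v_2$ would have equal probability. Then $G(v_2)-G(v_1)$ and $G(v_3)-G(v_2)$ would differ by at most $2\eta$, contradicting $\kappa>2\eta$.

(b) Uniqueness follows from Theorem 2.2. If $h/f$ were constant on $O_0$, then $\partial_vh$ would vanish there and hence everywhere. This is impossible for a density. ∎

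### B.4 Linearization of the Regression Step

Write $e_i=W_i-m(X_i)$ and $V=\Sigma/f_X$. The constant $\iota>0$ may decrease from line to line.

**Lemma B.2.** *Under Assumptions 1–4, $\|\hat m-m\|_{L^2}+\|\hat V-V\|_{L^2}=O_p(n^{-\iota})$. Let $\Psi(x)$ be a linear map from $\mathbb R^3$ to a separable Hilbert space that is smooth in $x\in\mathbb R^k$ and vanishes outside $\mathcal X$. Then*

$$
\sqrt n\int\Psi(\hat m-m)\,dx=\frac1{\sqrt n}\sum_{i=1}^n\frac{\Psi(X_i)e_i}{f_X(X_i)}+O_p(n^{-\iota}). \tag{B.1}
$$

*Proof.* On a cube $C\subset\mathcal X$ with center $x_C$, let $r_C$ be a basis of the polynomials of degree below $p$. Obtain it by rescaling a fixed basis, so that it is orthonormal for the uniform law on $C$, uniformly bounded, and has first element one. Put

$$
M_C=\frac1{nb^k}\sum_{X_i\in C}r_C(X_i)r_C(X_i)',\qquad \varrho_n=b+\sqrt{\frac{\log n}{nb^k}} .
$$

There are $O(b^{-k})$ cubes, and $EM_C=f_X(x_C)I+O(b)$. By Bernstein's inequality and a union bound, $\max_C\|M_C-f_X(x_C)I\|=O(\varrho_n)$ with probability tending to one. The same argument gives $\hat V-V=O_p(\varrho_n)$ uniformly on these cubes.

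Condition on covariates for which the bound on $M_C$ holds. On $C$,

$$
\hat m(x)=\frac1{nb^k}\sum_{X_i\in C}r_C(x)'M_C^{-1}r_C(X_i)\,W_i .
$$

The fit reproduces polynomials of degree below $p$. Its conditional bias is thus $O(b^p)$ and its conditional variance is $O(1/(nb^k))$, both uniformly. The uncovered part of $\mathcal X$ lies within $\sqrt k\,b$ of the boundary. By convexity, its volume is $O(b)$. This proves the first claim.

All derivatives of $\Psi$ vanish on the boundary, so $\Psi=O(b^p)$ on the uncovered part. That part and the bias together contribute $O(\sqrt n\,b^p)=O(n^{-\iota})$ to (B.1).

What remains is $n^{-1/2}\sum_i\Psi_ie_i$, where $\Psi_i=0$ for uncovered $X_i$ and

$$
\Psi_i=b^{-k}\int_C\Psi(x)\,r_C(x)'M_C^{-1}r_C(X_i)\,dx\qquad\text{for }X_i\in C .
$$

Since $b^{-k}\int_Cr_C(x)'r_C(X_i)\,dx=1$, we have $\Psi_i=\Psi(X_i)/f_X(X_i)+O(\varrho_n)$ uniformly in $i$. The $e_i$ are conditionally independent, centered and bounded. Replacing $\Psi_i$ by $\Psi(X_i)/f_X(X_i)$ therefore causes a conditional mean square error of order $\varrho_n^2$. ∎

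### B.5 Proof of Theorem 4.2

Write $A=A_{\theta_0}$ and $\Gamma=\partial_\theta A_\theta m|_{\theta_0}$. Differentiating $A_\theta m_{\theta,H}=0$ gives $\Gamma=-A\dot m$. Since $\ker A=N$ and $\mathcal I$ is nonsingular, $\Gamma$ is injective.

The adjoint of $A$ for the Fisher inner product is $A^*y=V\Psi_{\theta_0}^*y$. Let $\mathbb S_n(q)$ be $n^{-1/2}$ times the sample sum of $\mathcal Sq$. By Lemma B.2,

$$
\sqrt nA\hat m=Z_n+O_p(n^{-\iota}),
$$

where $Z_n=O_p(1)$ and $\langle y,Z_n\rangle_{\mathbb H}=\mathbb S_n(A^*y)$ for every $y\in\mathbb H$.

*The pilot estimate.* Uniformly on $\Theta$, $A_\theta(\hat m-m)$ and its derivative in $\theta$ are $O_p(n^{-\iota})$. By Assumption 5 and Lemma B.1, $\theta_0$ is the only zero of $A_\theta m$ in $\Theta$. Hence $\tilde\theta$ is consistent. Next,

$$
A_{\tilde\theta}\hat m=A\hat m+\Gamma(\tilde\theta-\theta_0)+o_p(\|\tilde\theta-\theta_0\|),\qquad \|A_{\tilde\theta}\hat m\|\le\|A\hat m\| .
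$$

Injectivity of $\Gamma$ gives $\tilde\theta-\theta_0=O_p(n^{-1/2})$. For any root-$n$ consistent $\bar\theta$, Taylor's theorem now gives

$$
\sqrt nA_{\bar\theta}\hat m=Z_n+\Gamma\sqrt n(\bar\theta-\theta_0)+O_p(n^{-\iota}). \tag{B.2}
$$

*The weight.* Let $\Omega_n=(AA^*+I/\log n)^{-1}$. Both $\hat\Gamma-\Gamma$ and $\hat A^*-A^*$ are $O_p(n^{-\iota})$ in operator norm. The operators $AA^*$ and $A_{\tilde\theta}\hat A^*$ are self-adjoint and nonnegative. Hence $\Omega_n$ and $\hat\Omega$ have norm at most $\log n$, and

$$
\|\hat\Omega-\Omega_n\|=O_p(n^{-\iota}\log^2n).
$$

By the spectral theorem, the deterministic operators

$$
P_n=A^*\Omega_nA=A^*A\,(A^*A+I/\log n)^{-1}
$$

converge strongly to the projection onto $(\ker A)^\perp$, which is $P$. Therefore

$$
\hat{\mathcal I}=\langle\dot m,P_n\dot m\rangle+o_p(1)\xrightarrow{p}\mathcal I .
$$

Also, for each fixed $q$, $\mathbb S_n(P_nq-Pq)=o_p(1)$, because its variance is $\|P_nq-Pq\|^2$.

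*The update.* Substituting (B.2) into the definition of $\hat\theta$ gives

$$
\begin{aligned}
\sqrt n(\hat\theta-\theta_0)&=-\mathcal I^{-1}\Gamma^*\Omega_nZ_n+o_p(1)\\
&=\mathcal I^{-1}\mathbb S_n(P_n\dot m)+o_p(1)\\
&=\mathcal I^{-1}\mathbb S_n(P\dot m)+o_p(1).
\end{aligned} \tag{B.3}
$$

The central limit theorem gives the stated limit. By Section B.2, the influence function in (B.3) is the efficient one. An estimator that is asymptotically linear with the efficient influence function is regular and efficient (van der Vaart, 1998, Lemma 25.23). ∎

### B.6 Proof of Theorem 4.3

Since the first coordinate of $\beta$ is one, we can use $z=x'\beta$ as the first variable of integration. This shows that $w_\theta(z)$ and $r_\theta(z)$ are smooth in $(z,\theta)$. The covering argument in Lemma B.1 shows that $r_{\theta_0}>0$ on $J_0$.

For $\theta$ near $\theta_0$, $w_\theta$ is supported in a fixed compact subset of $J_0$, on which $r_\theta$ is bounded away from zero. Thus $L_\theta$ has a kernel that is smooth in $(x,\theta)$ and vanishes outside $\mathcal X$. Lemma B.2 applies to it. Write $L=L_{\theta_0}$.

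For $q$ of the form (2.3), $L_\theta q=\int w_\theta(z)a_2(z)\,dz$. Hence $L_\theta m_{\theta,\tilde H}=\tau(\theta,\tilde H)$ for every $\tilde H$. With $\dot\tau=\partial_\theta\tau(\theta_0,H)$, differentiation gives $\partial_\theta L_\theta m|_{\theta_0}=\dot\tau-\langle\ell,\dot m\rangle$.

Put $U_n=\sqrt n(\hat\theta-\theta_0)$. From (B.1), (B.2) and the operator bounds in Section B.5,

$$
\begin{aligned}
\sqrt n\{L_{\hat\theta}\hat m-\tau(\theta_0,H)\}&=\mathbb S_n(\ell)+(\dot\tau-\langle\ell,\dot m\rangle)'U_n+o_p(1),\\
\sqrt n\,L_{\hat\theta}\hat A^*\hat\Omega A_{\hat\theta}\hat m&=\mathbb S_n(P_n\ell)-\langle P_n\ell,\dot m\rangle'U_n+o_p(1).
\end{aligned}
$$

Subtracting and using (B.3), we obtain

$$
\sqrt n\{\hat\tau-\tau(\theta_0,H)\}=\mathbb S_n(\ell^\dagger)+o_p(1),\qquad \ell^\dagger=(\ell-P\ell)+(P\dot m)\mathcal I^{-1}s .
$$

The two terms of $\ell^\dagger$ are orthogonal, which gives the stated variance.

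It remains to show that $\mathcal S\ell^\dagger$ is the efficient influence function. It lies in the tangent space, since $\ell^\dagger\in N+\operatorname{span}(\dot m)$. Along a path with direction $\dot m\dot\theta+q$, where $q\in N$, the derivative of $\tau$ is

$$
\dot\tau'\dot\theta+Lq=\langle\ell^\dagger,\ \dot m\dot\theta+q\rangle .
$$

Thus $\mathcal S\ell^\dagger$ also represents the pathwise derivative. Regularity and efficiency follow as in Section B.5. ∎
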